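\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{The asymptotic size of the diamond-free process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ex}{\mathbb E}

\begin{document}
\maketitle

\begin{abstract}
The diamond-free process builds a graph on $n$ vertices by adding uniformly random edges, subject to no edge lying on two triangles. Picollelli proved that it stops with $\Theta(\sqrt{\log n}\cdot n^{3/2})$ edges. We show that, with high probability, the final number of edges is $\frac{1}{2\sqrt2}\sqrt{\log n}\cdot n^{3/2}+O(n^{3/2})$, and that every final degree is $\sqrt{(n\log n)/2}+O(\sqrt n)$. We also show that all but $O(n^{3/2})$ edges lie on triangles, which proves a conjecture of Picollelli.
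\end{abstract}

\section{Introduction}

Fix a graph $H$. The $H$-free process starts from $n$ isolated vertices and repeatedly adds an edge, chosen uniformly from the pairs whose addition leaves the graph $H$-free. We write $G_\infty$ for the graph at which it stops and $M=M(H)$ for the number of edges of $G_\infty$. An event holds \textbf{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

Erd\H os, Suen and Winkler \cite{ESW} estimated $M(K_3)$ to within a logarithmic factor, and Bohman \cite{B} found its order of magnitude. Bohman and Keevash \cite{BK2} and, independently, Fiz Pontiveros, Griffiths and Morris \cite{FGM} then proved that w.h.p.\ $M(K_3)=(\frac1{2\sqrt2}+o(1))\sqrt{\log n}\cdot n^{3/2}$. For strictly $2$-balanced $H$ there is a general lower bound of Bohman and Keevash \cite{BK1}, and a recent preprint of He \cite{He} matches it up to a constant factor. Apart from the triangle, we know of no graph containing a cycle for which the leading constant has been determined.

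The diamond $K_4^-$, which consists of two triangles sharing an edge, is $2$-balanced but not strictly so. Picollelli \cite{P} proved that w.h.p.\ $M(K_4^-)=\Theta(\sqrt{\log n}\cdot n^{3/2})$, and as far as we know this has not been improved. Our main result gives the constant, with an error term smaller than the one quoted above for the triangle.

\begin{theorem}\label{thm:main}
With high probability, every vertex of the final graph of the diamond-free process has degree $\sqrt{(n\log n)/2}+O(\sqrt n)$. In particular,
\[M(K_4^-)=\frac1{2\sqrt2}\sqrt{\log n}\cdot n^{3/2}+O(n^{3/2}).\]
\end{theorem}

Call an edge \textbf{blue} if it did not complete a triangle when it was added. Conjecture~1 of \cite{P} states that the blue edges make up a $2/3+o(1)$ fraction of the final graph. We prove a stronger form of this.

\begin{theorem}\label{thm:blue}
With high probability, every vertex of $G_\infty$ meets only $O(\sqrt n)$ edges that lie on no triangle. Consequently the number of blue edges is $\frac23M+O(n^{3/2})$.
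\end{theorem}

\subsection{Comparison with Earlier Methods}

The analysis in \cite{P} stops when the density of pairs that can still be added is $n^{-\varepsilon}$. To find the constant we must continue until it is $n^{-1/2+o(1)}$. For the triangle, \cite{BK2} and \cite{FGM} do this by showing that errors correct themselves, which requires them to track large families of extension counts. We also rely on self-correction, but we track only one-vertex extensions and edge counts. Three devices make this possible.

First, the main errors satisfy a linear equation. We split its matrix into a stable part, which averages over stars, and a remainder that is small on $\ell^2$, and we interpolate to $\ell^r$. This splitting, the interpolation, and the accompanying contraction on vertex functions appear in Keevash's analysis of the triangle removal process \cite{K} (see also \cite{OAI}). There they are applied to a graph frozen near the end of the process. We apply them to a random matrix that changes throughout the process, with $r$ growing with $n$.

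Second, we obtain the $\ell^2$ bound from a discrepancy estimate, which is proved simultaneously by a union bound over all pairs of vertex sets. Third, we bound the number of late edges with the Kleitman--Winston algorithm \cite{KW,S}.

\subsection{Random Variables}\label{sec:vars}

Let $E$ be the current edge set. A non-edge is \textbf{open} if it can be added, and \textbf{closed} otherwise. Let $O$ be the set of open pairs and let $O(v)=\{w:vw\in O\}$. As in \cite{P}, let $O_j$ and $E_j$ be the sets of open pairs and of edges with codegree $j\in\{0,1\}$. Every non-edge of codegree $0$ is open. A non-edge $uv$ with a unique common neighbor $z$, its \textbf{apex}, is open exactly when $uz,vz\in E_0$. All other non-edges are closed. The \textbf{status} of a pair is the one of $O_0$, $O_1$, $E_0$, $E_1$, closed to which it belongs. For any pair $uv$, the set of open pairs whose addition gives $u$ and $v$ a new common neighbor is
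\[Y(uv)=\{uw\in O: vw\in E\}\cup\{vw\in O: uw\in E\}.\]

Let $K$ be a large absolute constant, and put
\[L=\sqrt{\log n},\qquad W=\exp(KL).\]
The letter $C$ and the $O(\cdot)$ notation stand for absolute constants \emph{that do not depend on $K$}, and $n$ is always large in terms of $K$. Define $a(t)$ and $b(t)$ by
\begin{equation}\label{eq:ode}
a'=1+b^2,\qquad b'=1-2b^2,\qquad a(0)=b(0)=0,
\end{equation}
so that $b=\tanh(\sqrt2t)/\sqrt2$. Set
\[p=a/\sqrt n,\qquad q=\exp(-a^2),\qquad y=q\sqrt n,\qquad \lambda=-q'/q=2a(1+b^2),\]
and define $T$ by $y(T)=W^{20}$.

We run the process in continuous time. At time $t\le T$ each open pair is added at rate $1/y(t)$, and after time $T$ at rate $1$. The successive graphs are then those of the diamond-free process. We write $G_t$ for the graph at time $t$ and $\cF_t$ for the history. Time subscripts are omitted when they are clear.

For each pair $e$ let
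\[\phi(e)=\Big(\frac{\one_{e\in O_0}}{q},\ \frac{\one_{e\in O_1}}{q},\ \sqrt n\,\one_{e\in E_0},\ \frac{\sqrt n}{L}\one_{e\in E_1}\Big),\qquad m=\Big(1,\ b^2,\ b,\ \frac{a-b}{L}\Big).\]
We expect $\phi$ to have average $m$. For distinct vertices $u,v$ we track the eight variables
\[Z_{ij}(u,v)=\frac1n\sum_{w\ne u,v}\phi_i(uw)\phi_j(vw),\qquad \zeta_{ij}(u,v)=Z_{ij}(u,v)-m_im_j\qquad(i\le2,\ j\le4).\]
All eight are \textbf{active} while $uv\notin E$. While $uv\in E_0$, the four with $j\le2$ remain active, and so does $Z_{13}$, which is redefined as
\[Z_{13}(u,v)=\frac1n\sum_{w\neq u,v}\phi_2(uw)\phi_3(vw)\qquad(uv\in E_0).\]
No other variable is active. When a variable ceases to be active, we freeze its $\zeta_{ij}$ at the preceding value.

The redefinition is the device used for $Y_{0,0,uv}$ in \cite{P}. When $uv\in O_0$ is added, the vertices $w$ with $uw\in O_0$ and $vw\in E_0$ become exactly those with $uw\in O_1$ and $vw\in E_0$. No status changes at a vertex $w$ with $uw,vw\in O$. Thus no variable indexed by $(u,v)$ jumps when $uv$ is added.

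\subsection{Trajectory Derivation}

For a non-edge $uv$, the definitions give
\begin{equation}\label{eq:Y}
\frac{|Y(uv)|}{y}=\sum_{i\le2}\big(Z_{i3}(u,v)+LZ_{i4}(u,v)+Z_{i3}(v,u)+LZ_{i4}(v,u)\big).
\end{equation}
Put $\kappa(uv)=Z_{13}(u,v)+Z_{13}(v,u)$. If $uv\in O_0$, this is the rate at which $uv$ moves to $O_1$. If $uv\in E_0$, it equals $|Y(uv)|/y$, the rate at which $uv$ moves to $E_1$.

Replacing $Z_{ij}$ by $m_im_j$ turns \eqref{eq:Y} into $\lambda$ and $\kappa$ into $2b$. A pair in $O_1$ is also closed when one of the two edges to its apex moves to $E_1$. This suggests that $\phi(e)$ has drift $B\phi(e)$, where
\[B=\begin{pmatrix}0&0&0&0\\ 2b&-4b&0&0\\ 1&0&-2b&0\\ 0&1/L&2b/L&0\end{pmatrix}.\]
By \eqref{eq:ode} we do have $m'=Bm$. Up to a change of time, this is the trajectory found in \cite{P}.

Since $B$ is bounded and $T\le L$, the terms described by $B$ can magnify an error only by a factor $\exp(O(L))$. The difficulty lies with the large rate $\lambda$, whose error is
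\[h(e)=\frac{|Y(e)|}{y}-\lambda\quad(e\in O),\qquad h(e)=0\quad(e\notin O).\]

\subsection{Results}

Let $\eta(t)=W^{-4}\exp(-L(T-t)/10)$. We first show that the variables follow their trajectories up to time $T$.

\begin{theorem}\label{thm:traj}
With high probability, for all $t\le T$, every active variable satisfies $|\zeta_{ij}(u,v)|<\eta(t)$.
\end{theorem}

Next we show that edges and open pairs are evenly distributed. A \textbf{test family} $(\Gamma,k)$ is either a star $\Gamma=\{vw:w\ne v\}$ with $k=1$, or a multiset $\Gamma=\{uv:u\in U,\ v\in V,\ u\ne v\}$ with $k=|U|+|V|$, where $U$ and $V$ are nonempty vertex sets.

\begin{theorem}\label{thm:reg}
With high probability, for all $t\le T$ and all test families $(\Gamma,k)$,
\begin{equation}\label{eq:test}
\Big|\sum_{e\in\Gamma}\phi(e)-|\Gamma|m\Big|_\infty<\frac{|\Gamma|}{W}+kW^4\sqrt n .
\end{equation}
\end{theorem}

Write $d(v)$ and $d_0(v)$ for the degrees of $v$ in $E$ and $E_0$, and $E(U,V)$ for the number of $(u,v)\in U\times V$ with $uv\in E$. At any time at which \eqref{eq:test} holds for all test families, we have
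\begin{gather}
|O(v)|\le2nq,\qquad d(v)=a\sqrt n+O(L\sqrt n/W),\qquad d_0(v)=b\sqrt n+O(\sqrt n/W),\label{eq:deg}\\
E(U,V)=p|U||V|+O\Big(\frac{L|U||V|}{W\sqrt n}+LW^4(|U|+|V|)\Big).\label{eq:disc}
\end{gather}
The last result controls what happens after time $T$.

\begin{theorem}\label{thm:ind}
Let $\ell=\lceil120K\sqrt n\rceil$. With high probability, for every vertex $v$, the subgraph of $G_T$ induced on $O_T(v)$ has independence number less than $12\ell$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:blue}]
We have $a(T)^2=L^2/2-20KL$, so $a(T)=L/\sqrt2+O(K)$. By \eqref{eq:deg}, at time $T$ every vertex has $d(v)=L\sqrt{n/2}+O(K\sqrt n)$ and $d_0(v)=O(\sqrt n)$.

The vertices joined to $v$ after time $T$ lie in $O_T(v)$. They induce a graph of maximum degree at most $1$, since $G_\infty$ is diamond-free, so at least half of them form an independent set. By Theorem~\ref{thm:ind} there are at most $24\ell$ of them. As $K$ is an absolute constant, both degree statements follow.

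Finally, the triangles of $G_\infty$ are edge-disjoint and cover all but $O(n^{3/2})$ edges. Each contains exactly one edge that is not blue, and all edges outside triangles are blue.
\end{proof}

Section~\ref{sec:prelim} introduces a stopping time and collects the basic estimates. Sections~\ref{sec:lower} and~\ref{sec:reg} together prove Theorems~\ref{thm:traj} and~\ref{thm:reg}, and Section~\ref{sec:upper} proves Theorem~\ref{thm:ind}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Differential Equations Method}

Each variable $X$ that we consider changes smoothly between the additions of edges. Let $\Delta_gX$ be the change that adding $g\in O$ would cause. The \textbf{drift} of $X$ and its martingale part are
\[\cL X=\partial_tX+\frac1y\sum_{g\in O}\Delta_gX,\qquad \cM_t(X)=X_t-X_0-\int_0^t\cL X\,ds.\]
We use the following form of Freedman's inequality \cite{F}.

\begin{lemma}\label{lem:freed}
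Let $\sigma\le T$ be a stopping time before which $|\Delta_gX|\le\beta$ for all $g$ and $\frac1y\sum_g|\Delta_gX|\le\Lambda$. If $0<x\le\Lambda L$, then
\[\Pr\Big(\sup_{t\le\sigma}|\cM_t(X)|\ge x\Big)\le2\exp\Big(-\frac{x^2}{4\beta\Lambda L}\Big).\]
\end{lemma}

\begin{proof}
Let $\theta=x/(2\beta\Lambda L)\le1/\beta$. Since $\exp(z)\le1+z+z^2$ for $|z|\le1$, the processes $\exp(\pm\theta\cM_t-\theta^2\beta\Lambda t)$, stopped at $\sigma$, are supermartingales. Apply the maximal inequality, using $T\le L$.
\end{proof}

Let $\tau$ be the first time in $[0,T]$ at which one of the following conditions fails, with $\tau=T$ if there is no such time.
\begin{itemize}
\item[(G1)] Every active variable satisfies $|\zeta_{ij}(u,v)|<\eta$.
\item[(G2)] Every pair has codegree less than $L^4$.
\item[(G3)] Every variable satisfies $|\cM_t(\zeta_{ij}(u,v))|<\eta W^{-3}$.
\item[(G4)] Every test family satisfies \eqref{eq:test}.
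\end{itemize}
We will show that w.h.p.\ each condition holds on the closed interval $[0,\tau]$. By right-continuity, this implies that $\tau=T$ and that all four hold on $[0,T]$.

\subsection{Inequalities and Additional Lemmas}

We have $0\le b\le1/\sqrt2$, $1\le a'\le3/2$ and $L/2\le a(T)\le L$. Hence $T\le L$, and on $[0,T]$ we have $\lambda\le3L$ and $0\le m_i\le1$. Also $a(T)^2-a(t)^2\ge L(T-t)/2$, so
\begin{equation}\label{eq:eta}
y^{-1/5}\le\eta\le W^{-4},\qquad \int_0^t\eta(s)\,ds\le\frac{10\eta(t)}{L}.
\end{equation}

The \textbf{support} of a pair $e=uv$ is $S(e)=\{uv,uz,vz\}$ if $e\in O_1$ has apex $z$, and $S(e)=\{e\}$ otherwise. Let $R(e)=\bigcup_{f\in S(e)}Y(f)$.

\begin{lemma}\label{lem:moves}
Suppose that the open pair $g$ is added.
\begin{itemize}
\item[(a)] The pair $g$ moves from $O_j$ to $E_j$. Any other pair $e\in O\cup E_0$ changes status if and only if $g\in R(e)$. In that case $e$ moves to $E_1$ if $e\in E_0$; it moves to $O_1$ if $e,g\in O_0$ and the third side of the triangle they span is in $E_0$; and otherwise it becomes closed. Closed pairs and pairs in $E_1$ never change status.
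\item[(b)] Every pair that changes status lies in $S(g)\cup R(g)$, and those that are edges afterwards lie in $S(g)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the description of open pairs in Section~\ref{sec:vars}, because adding $g$ raises the codegree of $f$ exactly when $g\in Y(f)$. For open $f$ this condition is equivalent to $f\in Y(g)$, and for an edge $f$ it is equivalent to $f\in S(g)$.

For (b), suppose that $e\ne g$ changes status, so that $g\in Y(f)$ for some $f\in S(e)$. If $f=e$, the two equivalences give the claim. Otherwise $f$ is an edge in the support of the open pair $e$, and they give $f\in S(g)$ and $e\in Y(f)$.
\end{proof}

We need some more notation. Let $\xi(uv)$ be the largest $|\zeta_{ij}|$ among the active variables indexed by $(u,v)$ or $(v,u)$, and $0$ if there are none. Let $\xi^+(e)=\sum_{f\in S(e)}\xi(f)$ for $e\in O\cup E_0$, and $\xi^+(e)=0$ otherwise. Put $\psi=\phi_1+\phi_2+\phi_3+\phi_4$. For $w\ne u,v$, set $\pi_w(uv)=0$ if $w$ is a common neighbor of $u$ and $v$, and $\pi_w(uv)=\psi(uw)\psi(vw)/n$ otherwise. For a function $x$ on pairs, define
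\[\cP x(uv)=\sum_w\pi_w(uv)\big(x(uw)+x(vw)\big).\]

\begin{lemma}\label{lem:basic}
The following hold before time $\tau$.
\begin{itemize}
\item[(i)] $|h|=O(L\eta)$. Every pair has $|Y(e)|=O(Ly)$, and every edge has $|Y(e)|=O(y)$. If $e\ne f$, then $|Y(e)\cap Y(f)|=O(L^4)$.
\item[(ii)] $\sum_w\pi_w(e)=O(1)$ for every $e\notin E_1$.
\item[(iii)] $|\Delta_g\phi_i(e)|\le\psi(e)$, unless $g=e$ and $i\ge3$, when it is at most $y\psi(e)$. Also $\frac1y\sum_g|\Delta_g\phi_i(e)|=O(L\psi(e))$.
\item[(iv)] $\cL\phi(e)=B\phi(e)-h(e)\phi(e)+O\big((\xi^+(e)+L^4/y)\psi(e)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
The first three bounds in (i) follow from (G1), \eqref{eq:Y} and the description of $\kappa$; note that $Y(e)=\emptyset$ for $e\in E_1$. Each member of $Y(e)$ meets $e$, so $|Y(e)\cap Y(f)|\le4$ if $e$ and $f$ are disjoint. If $e=uv$ and $f=uv'$, a common member is either $vv'$ or a pair $uw$ with $w$ adjacent to both $v$ and $v'$. Now apply (G2).

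The sum in (ii) is at most the sum of the active $Z_{ij}$ indexed by $(u,v)$ and $(v,u)$, where $e=uv$. Part (iii) follows from the definition of $\phi$, Lemma~\ref{lem:moves}(a) and (i).

For (iv), Lemma~\ref{lem:moves}(a) gives the exact formulas
\begin{align*}
\cL\phi_1&=\big(\lambda-(|Y(e)|+1)/y\big)\phi_1,&\cL\phi_2&=\kappa\phi_1+\big(\lambda-|R(e)|/y\big)\phi_2,\\
\cL\phi_3&=\phi_1-\kappa\phi_3,&\cL\phi_4&=(\phi_2+\kappa\phi_3)/L,
\end{align*}
where we used that $e\in R(e)$ when $e\in O_1$. On $O_0\cup E_0$ we have $\kappa=2b+O(\xi)$. For $e\in O_1$, part (i) gives $|R(e)|/y=\lambda+h(e)+4b+O(\xi^+(e)+L^4/y)$.
\end{proof}

\section{The Lower Bound - Proof of Theorem \ref{thm:traj}}\label{sec:lower}

In this section we show that w.h.p.\ (G1)--(G3) hold on $[0,\tau]$.

\subsection{Open and Partial Vertices}

\begin{lemma}\label{lem:drift}
Before time $\tau$, let $Z_{ij}(u,v)=\frac1n\sum_wP_w$ be active, where $P_w$ is the product in its current definition, and let $e=uv$. Then
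\begin{equation}\label{eq:drift}
\cL\zeta_{ij}(u,v)=-\frac1n\sum_wP_w\big(h(uw)+h(vw)\big)+O\big(\xi(e)+\cP\xi^+(e)+L^5/y\big).
\end{equation}
Moreover, $|\Delta_gZ_{ij}|=O(L^4/y)$ for all $g$, and $\frac1y\sum_g|\Delta_gZ_{ij}|=O(L)$.
\end{lemma}

\begin{proof}
Let $F=\{g\in O:e\in S(g)\}$. Thus $F=\{e\}\cap O$ if $e\notin E$, and $F=Y(e)$ if $e\in E_0$. By our conventions, adding a pair of $F$ does not change the variable. Only vertices $w$ with $uw\in O$ and $vw\in O\cup E$ can contribute to the variable or its changes, and if $j\le2$ we also need $vw\in O$. We consider only these $w$.

\medskip\noindent\emph{Case 1: $e\notin E$ or $j\le2$.} The product rule gives
\begin{align*}
\cL Z_{ij}={}&\frac1n\sum_w\big(\phi_j(vw)\cL\phi_i(uw)+\phi_i(uw)\cL\phi_j(vw)\big)\\
&-\frac1{ny}\sum_w\sum_{g\in F}\Delta_gP_w+\frac1{ny}\sum_w\sum_{g\in O}\Delta_g\phi_i(uw)\,\Delta_g\phi_j(vw).
\end{align*}
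By Lemma~\ref{lem:basic}(ii) and (iv), the first line equals $(BZ+ZB^{\mathsf T})_{ij}$, plus the main term of \eqref{eq:drift}, plus $O(\cP\xi^+(e)+L^4/y)$. As $B$ is lower triangular, only active entries of $Z$ occur here. Since $m'=Bm$, subtracting $(m_im_j)'$ leaves $(B\zeta+\zeta B^{\mathsf T})_{ij}=O(\xi(e))$. It remains to bound the two double sums by $O(L^5/y)$.

We have $e\notin S(uw)\cup S(vw)$. Indeed, $e\in S(uw)$ would require both $e$ and $vw$ to be edges, and $e\in S(vw)$ would require $uw$ to be an edge. Hence $uw,vw\notin F$, and by Lemma~\ref{lem:basic}(i) only $O(L^4)$ pairs $g\in F$ change $P_w$. Each changes it by $O(\psi(uw)\psi(vw))$. The first double sum is therefore $O(L^4/y)$.

For the second, call $w$ \textbf{exceptional} if $uw$ and $vw$ lie in $O_1$ and have the same apex $z$. No pair of $S(uw)$ contains $v$, and no pair of $S(vw)$ contains $u$. So if $w$ is not exceptional, the two supports are disjoint, and only $O(L^4)$ pairs $g$ change the status of both $uw$ and $vw$.

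When $j\ge3$ and $w$ is not exceptional, $g=vw$ is not one of these pairs. For otherwise $uw\in R(vw)$ by Lemma~\ref{lem:moves}(b). Since $uv\notin E$, we have $uw\notin Y(vw)$. So $vw$ would have an apex $z$ with $uw\in Y(wz)$, and $z$ would also be the apex of $uw$. By Lemma~\ref{lem:basic}(ii) and (iii), the vertices that are not exceptional contribute $O(L^4/y)$.

If $w$ is exceptional, then $z$ is a common neighbor of $u$ and $v$, and $uw\in Y(uz)$. There are thus $O(L^4y)$ exceptional vertices. For each, the inner sum is $O(Ly/q^2)$. Since $nq^2=y^2$, they contribute $O(L^5/y)$.

\medskip\noindent\emph{Case 2: $e\in E_0$ and $j=3$.} Here $yZ_{13}$ counts the vertices $w$ with $uw\in O_1$ and $vw\in E_0$. A new such $w$ appears exactly when $uw,vw\in O_0$ and $vw$ is added. This contributes $Z_{11}$ to the drift. An existing $w$ is lost when the added pair lies in $(Y(uw)\cup Y(vw))\setminus F$, which happens at rate
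\[\lambda+h(uw)+2b+O\big(\xi(vw)+L^4/y\big).\]
The factor $1/y$ in $Z_{13}$ contributes $\lambda Z_{13}$. Since $(m_1m_3)'=1-2b^2$, we obtain \eqref{eq:drift}, with local term $\zeta_{11}-2b\zeta_{13}=O(\xi(e))$.

\medskip\noindent\emph{Jumps.} Let $g\notin F$. If $j\le2$, each $P_w/n$ is at most $y^{-2}$, and $O(Ly)$ pairs change status. If $j\ge3$, each $P_w/n$ is at most $1/y$. By Lemma~\ref{lem:moves}(b), it can then change only if $vw\in S(g)$ or $uw\in Y(e)\cap(R(g)\cup\{g\})$. Since $e\notin S(g)$, there are $O(L^4)$ such $w$. In both cases the jump is $O(L^4/y)$. The final assertion follows from Lemma~\ref{lem:basic}(ii) and (iii).
\end{proof}

\subsection{Complete Vertices and Martingale Errors}

Before $\tau$, the codegree of a pair $e$ increases in unit steps at rate $|Y(e)|/y=O(L)$, so its integrated drift is $O(L^2)$. Apply Lemma~\ref{lem:freed} with $\beta=1$, $\Lambda=L^3$ and $x=L^4/2$. The failure probability is $2\exp(-L^4/16)=o(n^{-2})$, so w.h.p.\ (G2) holds on $[0,\tau]$.

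For (G3), divide $[0,T]$ into $O(L^2)$ intervals on each of which $y$ falls by a factor of at most $2$. For each right endpoint $t$ and each variable, apply Lemma~\ref{lem:freed} with
\[\sigma=\min(\tau,t),\qquad \beta=CL^4/y(t),\qquad \Lambda=CL,\qquad x=y(t)^{-2/5}.\]
Since $y\ge W^{20}$, the failure probability is at most $\exp(-W^3)=o(n^{-3})$. So w.h.p.\ all the martingales are at most $2y^{-2/5}\le2\eta^2<\eta W^{-3}$ in absolute value on $[0,\tau]$.

We can now integrate \eqref{eq:drift}. The initial errors are $O(1/n)$, and $\int_0^tL^5/y\le L^6/y(t)$; both are $O(\eta(t)W^{-3})$ by \eqref{eq:eta}. Hence at any time $t\le\tau$ at which (G3) holds, every pair $e$ satisfies
\begin{equation}\label{eq:xi}
\xi_t(e)\le C\eta(t)W^{-3}+C\int_0^t\big(\xi_s+\cP_s\xi^+_s+\cP_s|h_s|\big)(e)\,ds.
\end{equation}
For $h$ we keep the main term. Define a symmetric matrix $A$, indexed by $O$, by
\[(Ax)(e)=\frac1y\sum_{f\in Y(e)}x(f).\]
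Summing \eqref{eq:drift} with the coefficients in \eqref{eq:Y} shows that, at the same times and for $e\in O_t$,
\begin{equation}\label{eq:h}
\begin{split}
h_t(e)&=\rho_t(e)-\int_0^t(A_sh_s)(e)\,ds,\quad\text{where}\\
|\rho_t(e)|&\le CL\eta(t)W^{-3}+CL\int_0^t\big(\xi_s+\cP_s\xi_s^+\big)(e)\,ds.
\end{split}
\end{equation}

\subsection{The Spectral Estimate}

Let $N$ be the incidence matrix of the graph of open pairs. Thus $(Nx)(u)=\sum_{w\in O(u)}x(uw)$ and $(N^{\mathsf T}\nu)(uv)=\nu(u)+\nu(v)$. Put
\[\gamma=\frac py=\frac a{nq},\qquad D=A-\gamma N^{\mathsf T}N,\qquad r=L.\]
We write $|\cdot|_r$ for the $\ell^r$ norm of a vector.

\begin{lemma}\label{lem:spec}
Before time $\tau$, $\|D\|_{\ell^r\to\ell^r}\le CL\exp(-2K)$.
\end{lemma}

\begin{proof}
For a vertex $u$, let $D_u$ be the matrix indexed by $O(u)$ with entries $(\one_{vw\in E}-p)/y$. If we identify $v\in O(u)$ with the pair $uv$, then $D=\sum_uD_u$. We claim that for $U,V\subseteq O(u)$,
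\begin{equation}\label{eq:UV}
|\langle\one_U,D_u\one_V\rangle|=\frac{\big|E(U,V)-p|U||V|\big|}{y}\le\frac{CL}{W}\sqrt{|U||V|}.
\end{equation}
We may assume $|V|\le|U|$, and \eqref{eq:deg} gives $|U|\le2y\sqrt n$. If $|V|\ge|U|/W^2$, then $|U|\le W\sqrt{|U||V|}$, and the claim follows from \eqref{eq:disc} and $y\ge W^{20}$. Otherwise, note that each $v\in V$ has at most $|Y(uv)|=O(Ly)$ neighbors in $O(u)$, and that $p|U|=O(Ly)$. The left side of \eqref{eq:UV} is then $O(L|V|)$, which suffices.

Passing from discrepancy to a spectral bound is standard (compare \cite{BL}), and a crude version is enough here. A vector with entries $x_1\ge x_2\ge\dots\ge0$ equals $\sum_k(x_k-x_{k+1})\one_{\{1,\dots,k\}}$, and
\[\sum_k(x_k-x_{k+1})\sqrt k\le\sum_k\frac{x_k}{\sqrt k}=O(L|x|_2).\]
Splitting vectors into positive and negative parts, we deduce from \eqref{eq:UV} that $\|D_u\|_{\ell^2\to\ell^2}=O(L^3/W)$. Each pair lies in two stars, so the same bound holds for $D$.

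The absolute row sums of $D$ are $O(L)$, by Lemma~\ref{lem:basic}(i) and \eqref{eq:deg}. The Riesz--Thorin theorem now gives
\[\|D\|_{\ell^r\to\ell^r}\le\|D\|_{\ell^2\to\ell^2}^{2/r}\,\|D\|_{\ell^\infty\to\ell^\infty}^{1-2/r}\le CL\,(L^2/W)^{2/L}\le CL\exp(-2K).\qedhere\]
\end{proof}

\subsection{Analytic Considerations}

Let $\mu=\phi_1+\phi_2+\phi_3$. This weight is supported on $O\cup E_0$, where it equals $\psi$. For a random function $x$ on pairs, and for an adapted process $(x_t)$ of such functions, define the seminorms
\[\|x\|_t=\Big(\Ex\Big[\one_{t<\tau}\,\frac1{n^2}\sum_e\mu_t(e)|x(e)|^r\Big]\Big)^{1/r},\qquad \|x\|_*=\sup_{t<T}\frac{\|x_t\|_t}{\eta(t)}.\]
Functions defined on $O$ are extended by zero.

\begin{lemma}\label{lem:norms}
\begin{itemize}
\item[(i)] If $s\le t$ and $x$ is $\cF_s$-measurable, then $\|x\|_t\le C\|x\|_s$. Consequently $\|1\|_t\le C$, and $\|\int_0^{\,\cdot}x_s\,ds\|_*\le(C/L)\|x\|_*$ for adapted $(x_t)$.
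\item[(ii)] If $x\ge0$ is supported on $O\cup E_0$ at time $t$, then $\|\cP_tx\|_t\le C\|x\|_t$.
\item[(iii)] $\|\xi_t^+\|_t\le C\|\xi_t\|_t$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:basic}(iv), $\cL\mu(e)\le C\mu(e)$ before $\tau$. Hence
\[\Ex[\one_{t<\tau}\mu_t(e)\mid\cF_s]\le\exp(CL)\one_{s<\tau}\mu_s(e).\]
Taking $r$th roots turns $\exp(CL)$ into a constant. The last assertion follows from Minkowski's inequality and \eqref{eq:eta}.

(ii) By Jensen's inequality and Lemma~\ref{lem:basic}(ii), $(\cP x)^r\le C^r\cP(x^r)$ on $O\cup E_0$. Exchanging the order of summation gives
\[\sum_e\mu(e)\cP(x^r)(e)\le2\sum_{uw\in O\cup E_0}\mu(uw)\,x(uw)^r\cdot\frac1n\sum_v\psi(uv)\psi(vw).\]
The last factor is $O(1)$, by Lemma~\ref{lem:basic}(ii) and because $uw$ has codegree at most $1$.

(iii) We have $\xi^+(e)^r\le3^r\sum_{f\in S(e)}\xi(f)^r$. An edge $f\in E_0$ lies in the support of $|Y(f)|=O(y)$ open pairs. Their total weight is $O(y/q)=O(\mu(f))$.
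\end{proof}

\begin{lemma}\label{lem:stab}
$\|h\|_*\le CLW^{-3}$.
\end{lemma}

\begin{proof}
Both $\|\xi\|_*$ and $\|h\|_*$ are finite, by (G1). Applying Lemma~\ref{lem:norms} to \eqref{eq:xi} gives $\|\xi\|_*\le CW^{-3}+(C/L)(\|\xi\|_*+\|h\|_*)$, and so
\begin{equation}\label{eq:xinorm}
\|\xi\|_*\le CW^{-3}+(C/L)\|h\|_*.
\end{equation}
For $t<\tau$, define a function on $O_t$ and a function on vertices by
\[\tilde h_t=\rho_t-\int_0^tD_sh_s\,ds,\qquad \nu_t=\int_0^t\gamma_sN_sh_s\,ds.\]
The weight $\mu$ is constant on $O$, so Lemma~\ref{lem:spec} gives $\|Dh\|_*\le CL\exp(-2K)\|h\|_*$. Together with \eqref{eq:h} and Lemma~\ref{lem:norms}, this yields
\begin{equation}\label{eq:tilde}
\|\tilde h\|_*\le CLW^{-3}+C\|\xi\|_*+C\exp(-2K)\|h\|_*.
\end{equation}

The set of open pairs only decreases, so \eqref{eq:h} says that $h_t=\tilde h_t-N_t^{\mathsf T}\nu_t$ on $O_t$. Hence, for almost every $t<\tau$,
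\[\nu'=\gamma N\tilde h-\gamma NN^{\mathsf T}\nu.\]
The second term is self-correcting. Indeed, the function $\chi(z)=|z|^{r-1}\operatorname{sgn}z$ is odd and increasing, so
\[\langle\chi(\nu),NN^{\mathsf T}\nu\rangle=\sum_{uv\in O}\big(\chi(\nu(u))+\chi(\nu(v))\big)\big(\nu(u)+\nu(v)\big)\ge0.\]
By H\"older's inequality, $\frac1r\frac{d}{dt}|\nu|_r^r\le\gamma|\nu|_r^{r-1}|N\tilde h|_r$. Therefore $|\nu_t|_r\le\int_0^t\gamma_s|N_s\tilde h_s|_r\,ds$.

Since $|O(u)|\le2nq$ for every $u$, Jensen's inequality gives
\[\frac{\gamma^r}{n}|N\tilde h|_r^r\le\frac{(2a)^r}{n^2q}\sum_{e\in O}|\tilde h(e)|^r,\qquad \frac1{n^2q}\sum_{e\in O}|(N^{\mathsf T}\nu)(e)|^r\le\frac{2^r}{n}|\nu|_r^r.\]
Combining these bounds with Minkowski's inequality and \eqref{eq:eta}, we obtain
\[\|N_t^{\mathsf T}\nu_t\|_t\le4L\int_0^t\|\tilde h_s\|_s\,ds\le40\,\eta(t)\|\tilde h\|_*.\]
Thus $\|h\|_*\le41\|\tilde h\|_*$. With \eqref{eq:xinorm} and \eqref{eq:tilde}, this gives
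\[\|h\|_*\le CLW^{-3}+\big(C/L+C\exp(-2K)\big)\|h\|_*.\]
As $C$ does not depend on $K$, the last coefficient is at most $1/2$ when $K$ is large enough.
\end{proof}

We can now verify (G1). Since $\mu\ge1$ on $O$ and $n^{2/r}=\exp(2L)$, Lemma~\ref{lem:stab} gives
\[\Ex\int_0^\tau\frac{\max_e|h_t(e)|}{\eta(t)}\,dt\le T\exp(2L)\|h\|_*\le W^{-2}.\]
By Markov's inequality, w.h.p.\ the integral is at most $1/W$. Suppose that this is so and that (G3) holds on $[0,\tau]$. In \eqref{eq:xi}, use $\xi_s<\eta(s)$ for $s<\tau$, Lemma~\ref{lem:basic}(ii), \eqref{eq:eta} and the monotonicity of $\eta$. For all $t\le\tau$ and all $e\notin E_1$ we get
\[\xi_t(e)\le C\eta(t)\big(W^{-3}+1/L+1/W\big)<\eta(t).\]
So w.h.p.\ (G1) holds on $[0,\tau]$.

\section{Degree Regularity - Proof of Theorem \ref{thm:reg}}\label{sec:reg}

It remains to verify (G4). Fix a test family $(\Gamma,k)$, let $\delta$ be the right side of \eqref{eq:test}, and put
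\[X=\sum_{e\in\Gamma}\phi(e)-|\Gamma|m.\]
Then $X_0=0$. Before $\tau$ we have $|X|_\infty<\delta$, and so $\sum_{e\in\Gamma}\psi(e)=O(|\Gamma|+\delta)=O(W\delta)$. By Lemma~\ref{lem:basic}(i) and (iv), and \eqref{eq:eta},
\[\cL X=BX+O(LW^{-3}\delta).\]

One new edge changes the status of $O(Ly)$ pairs, and at most three of these are edges afterwards. Multiplicities in $\Gamma$ are at most $2$, so each coordinate of $X$ has jumps of size $O(Ly/q+\sqrt n)=O(L\sqrt n)$. By Lemma~\ref{lem:basic}(iii), we may apply Lemma~\ref{lem:freed} to each coordinate with
\[\sigma=\tau,\qquad \beta=CL\sqrt n,\qquad \Lambda=CLW\delta,\qquad x=\delta/W.\]
Thus $|\cM_t(X)|_\infty<\delta/W$ for all $t\le\tau$, except with probability
\[8\exp\Big(-\frac{\delta}{CL^3W^3\sqrt n}\Big)\le8\exp\Big(-\frac{kW}{CL^3}\Big)\le n^{-3k}.\]
Outside this event, Gr\"onwall's inequality gives $|X_t|_\infty\le C\exp(CL)\,\delta/W<\delta$ for all $t\le\tau$, provided that $K$ is large enough.

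There are at most $(2n)^k$ test families with a given value of $k$, and $\sum_{k\ge1}(2n)^kn^{-3k}=o(1)$. So w.h.p.\ (G4) holds on $[0,\tau]$. With Section~\ref{sec:lower}, this shows that w.h.p.\ $\tau=T$ and all four conditions hold on $[0,T]$. Theorems~\ref{thm:traj} and~\ref{thm:reg} follow. \qed

\section{Independence Number - Proof of Theorem \ref{thm:ind}}\label{sec:upper}

Define $T_1<T$ by $y(T_1)=W^{40}$. We show that at time $T_1$ the independent subsets of $O(v)$ are almost covered by a small family of small sets, and that few vertices of any of these sets remain in $O(v)$ at time $T$. Fix $v$, and condition on a history $\cF_{T_1}$ with $\tau>T_1$.

\begin{lemma}\label{lem:cont}
There is a family $\mathcal U$ of at most $W^{40\ell}$ subsets of $O_{T_1}(v)$, determined by $G_{T_1}$, with the following properties. Each $U\in\mathcal U$ has $|U|\le W^5\sqrt n$. Every $I\subseteq O_{T_1}(v)$ that is independent in $G_{T_1}$ satisfies $|I\setminus U|\le\ell$ for some $U\in\mathcal U$.
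\end{lemma}

\begin{proof}
We have $a(T_1)\ge L/2$. By \eqref{eq:disc}, every vertex set $U$ with $|U|>W^5\sqrt n$ therefore induces a subgraph of $G_{T_1}$ with average degree at least $L|U|/(3\sqrt n)$.

Given $I$, we run the Kleitman--Winston algorithm, starting from $U=O_{T_1}(v)$ and $I_0=\emptyset$. While $|U|>W^5\sqrt n$, take the least vertex $x$ of maximum degree in $G_{T_1}[U]$. If $x\notin I$, delete $x$ from $U$. If $x\in I$, add $x$ to $I_0$, and delete $x$ and its neighbors from $U$. At the end $I\subseteq I_0\cup U$. The final set $U$ is determined by $I_0$, since the algorithm makes the same steps on input $I_0$.

Initially $|U|\le2W^{40}\sqrt n$, by \eqref{eq:deg}. Each addition to $I_0$ multiplies $|U|$ by at most $1-L/(3\sqrt n)$. Since $\exp(-\ell L/(3\sqrt n))\le W^{-40}$, we have $|I_0|\le\ell$. The number of possible sets $I_0$ is thus at most $(6W^{40}\sqrt n/\ell)^\ell\le W^{40\ell}$.
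\end{proof}

\begin{lemma}\label{lem:surv}
For every $J\subseteq O_{T_1}(v)$,
\[\Pr\big(J\subseteq O_T(v)\text{ and }\tau=T\mid\cF_{T_1}\big)\le W^{-9|J|}.\]
\end{lemma}

\begin{proof}
Suppose that $T_1\le t<\tau$ and $J\subseteq O_t(v)$. Let $u\in J$. Adding an open pair $uw$ with $vw\in E_1$ closes $uv$. By (G1), the number of such pairs is
\[yL\big(Z_{14}(u,v)+Z_{24}(u,v)\big)=y\big((1+b^2)(a-b)+O(L\eta)\big)\ge y(\lambda/2-2).\]
Different $u\in J$ give different pairs, because a neighbor $w$ of $v$ is not in $J$. So the event $J\subseteq O_t(v)$ is destroyed at rate at least $|J|(\lambda/2-2)$ before $\tau$. Since $\int_{T_1}^T\lambda=20\log W$, the probability in question is at most $(W^{-10}\exp(2L))^{|J|}\le W^{-9|J|}$.
\end{proof}

Suppose that $O_T(v)$ contains a set of size $12\ell$ that is independent in $G_T$. This set lies in $O_{T_1}(v)$ and is independent in $G_{T_1}$. So some $U\in\mathcal U$ has a subset $J$ of size $11\ell$ with $J\subseteq O_T(v)$. Each $U\in\mathcal U$ has at most $(3W^5\sqrt n/(11\ell))^{11\ell}\le W^{55\ell}$ subsets of this size. By Lemmas~\ref{lem:cont} and~\ref{lem:surv}, the probability that this happens and $\tau=T$ is at most
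\[W^{40\ell}\cdot W^{55\ell}\cdot W^{-99\ell}=W^{-4\ell}=o(1/n).\]
Since $\tau=T$ w.h.p., a union bound over $v$ completes the proof. \qed

\section{Concluding Remarks}

We have not determined the second-order term of $M(K_4^-)$. The interpolation in Lemma~\ref{lem:spec} needs $r=O(\log y(T))$, while the passage from $\ell^r$ to a maximum over all pairs needs $(\log n)/r=O(\log y(T))$. Our method therefore stops when $\log y$ has order $\sqrt{\log n}$. The trajectory itself should remain valid until $y$ is a power of $\log n$. Since $b(t)\to1/\sqrt2$, this suggests the following refinement of Theorems~\ref{thm:main} and~\ref{thm:blue}.

\begin{conjecture}
With high probability, $M(K_4^-)=\frac1{2\sqrt2}\sqrt{\log n}\cdot n^{3/2}+o(n^{3/2})$, and the number of edges of $G_\infty$ that lie on no triangle is $\big(\frac1{2\sqrt2}+o(1)\big)n^{3/2}$.
\end{conjecture}

\end{document}
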